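\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Intermediate orbit growth for interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number $s_n$ of orbit segments of length $n$ that can be distinguished at a fixed scale measures the complexity of a dynamical system. For interval maps, exponential and polynomial growth of $s_n$ are both explained by horseshoes.

Here we describe the range in between. We show that an interval map has intermediate growth exactly when it is Li-Yorke chaotic and has zero entropy. Up to constant factors in $\log s_n$, continuous maps realize every regular intermediate rate, and $C^\infty$ maps realize every stretched exponential rate. For Lipschitz maps there is a gap: zero entropy forces $\log s_n\le(\log2\cdot\log L+o(1))\,n/\log n$, where $L$ is the Lipschitz constant. The constant is optimal for every $L>1$, and every regular rate of order at most $n/\log n$ occurs in class $C^1$.
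\end{abstract}

\maketitle

\section{Introduction}

For a dynamical system $f$, let $s_n(f,\eps)$ be the maximal number of orbit segments of length $n$ which are pairwise distinguishable at scale $\eps$. The topological entropy $h(f)$ is the exponential growth rate of this sequence at small scales. When the entropy vanishes, finer features of the sequence are recorded by slow entropy \cite{KT}, entropy dimension \cite{dC}, polynomial entropy \cite{Mar} and generalized entropy \cite{CP}; see \cite{KKW} for a survey. The basic question about these invariants is the realization problem \cite{CP}: which rates of growth occur in a given class of systems?

For maps of a compact interval $I$, the two ends of the scale are understood. Exponential growth is caused by horseshoes \cite{M79}. Roth, Roth and Snoha \cite{RRS} proved that polynomial entropy is given by one-way horseshoes, and hence is an integer or infinite. We say that $s_n$ has \emph{intermediate growth} if
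$$
 \frac{\log s_n}{\log n}\to\infty\qquad\text{and}\qquad\frac{\log s_n}{n}\to0 .
$$
Rates of this kind, such as $\exp(n^\alpha)$, were realized by subshifts in \cite{Cas}, and recently by minimal homeomorphisms of one-dimensional continua in \cite{CL}. To our knowledge it has remained open which of them occur on the interval, and how the answer depends on smoothness. We answer these questions for continuous, Lipschitz and $C^1$ maps. The first theorem identifies the maps with intermediate growth.

\begin{theorem}\label{T:classes}
Let $f:I\to I$ be continuous. Then
\begin{enumerate}
\item $f$ is not Li-Yorke chaotic if and only if, for every $\eps>0$, $s_n(f,\eps)$ is bounded by a polynomial in $n$;
\item $f$ is Li-Yorke chaotic and has zero entropy if and only if $s_n(f,\eps)$ has intermediate growth for every sufficiently small $\eps>0$;
\item if $0<h(f)<\infty$, then for every $\eps>0$ there is $C$ such that $s_n(f,\eps)\le n^Ce^{nh(f)}$ for all $n\ge2$.
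\end{enumerate}
\end{theorem}

The polynomial bound in (1) is due to Li \cite{Li}. Its converse does not follow from the fact that maps of type $2^\infty$ have infinite polynomial entropy \cite{RRS}, since there the exponent may depend on $\eps$.

By (3), in positive entropy $s_n$ exceeds $e^{nh(f)}$ by at most a polynomial factor. In zero entropy the excess can be much larger. For Lipschitz maps, however, it obeys a universal bound.

\begin{theorem}\label{T:gap}
Let $f:I\to I$ have zero entropy and be $L$-Lipschitz, $L>1$. Then
\begin{equation}\label{E:gap}
 \limsup_{n\to\infty}\frac{\log n}{n}\,\log s_n(f,\eps)\le\log2\cdot\log L
 \qquad\text{for every }\eps>0 .
\end{equation}
\end{theorem}

The next theorem says that, among regular rates, this is the only obstruction. Call a continuous function $\varphi:[1,\infty)\to(0,\infty)$ \emph{regular} if $\varphi(t)/t$ is non-increasing and tends to $0$, and $\varphi(t)/t^a$ is non-decreasing for some $a>0$. We say that $f$ \emph{realizes} $\varphi$ if for every sufficiently small $\eps>0$ there is $C$ such that
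$$
 C^{-1}\varphi(n)\le\log s_n(f,\eps)\le C\varphi(n)\qquad\text{for all }n\ge2 .
$$

\begin{theorem}\label{T:real}
Let $\varphi$ be regular. Then
\begin{enumerate}
\item $\varphi$ is realized by a continuous interval map;
\item $\varphi$ is realized by a Lipschitz interval map if and only if it is realized by a $C^1$ interval map, and this happens if and only if $\varphi(t)=O(t/\log t)$;
\item if $\varphi(t)=O(t/(\log t)^r)$ for every $r$, then $\varphi$ is realized by a $C^\infty$ interval map.
\end{enumerate}
\end{theorem}

Part (3) applies to $t^\alpha$ for $0<\alpha<1$, and to $t\exp(-\sqrt{1+\log t})$. Consequently, the entropy dimension $\sup_\eps\limsup_n\log\log s_n(f,\eps)/\log n$ takes every value in $(0,1]$ on $C^\infty$ interval maps of zero entropy. This contrasts with the rigidity of polynomial entropy. We do not determine the exact threshold for $C^r$ maps with $1<r\le\infty$; it lies between the bounds in (2) and (3).

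Our last result shows that the constant in Theorem~\ref{T:gap} cannot be improved.

\begin{theorem}\label{T:sharp}
For every $L>1$ there is an $L$-Lipschitz interval map of zero entropy for which equality holds in \eqref{E:gap} for every sufficiently small $\eps>0$.
\end{theorem}

Section~\ref{S:prelim} collects the known facts we need, and Section~\ref{S:count} contains the counting argument behind the upper bounds. Theorems~\ref{T:classes} and \ref{T:gap} are proved in Section~\ref{S:proofs}, and Theorems~\ref{T:real} and \ref{T:sharp} in Section~\ref{S:construction}.

\section{Preliminaries}\label{S:prelim}

Throughout, $I$ is a non-degenerate compact interval, $|I|$ is its length, and logarithms are natural unless a base is shown. An affine change of coordinates only rescales $\eps$, so we may choose $I$ as is convenient.

\subsection{Separated sets and horseshoes}

Let $f:I\to I$ be continuous. A set $E\subseteq I$ is \emph{$(n,\eps)$-separated} if for all distinct $x,y\in E$ there is $0\le i<n$ with $|f^i(x)-f^i(y)|>\eps$. The maximal cardinality of such a set is $s_n(f,\eps)$, and
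$$
 h(f)=\sup_{\eps>0}\,\limsup_{n\to\infty}\frac1n\log s_n(f,\eps).
$$
We use the following standard facts; see \cite{ALM}.
\begin{itemize}
\item $h(f^k)=kh(f)$.
\item $h(f)=0$ if and only if the period of every periodic point is a power of $2$.
\item If there are $p$ non-degenerate closed intervals with disjoint interiors, and the image of each contains all of them, then $h(f)\ge\log p$.
\item If $J_0,\dots,J_q$ are compact intervals and $f^{t_i}(J_{i-1})\supseteq J_i$ for $1\le i\le q$, then some $x\in J_0$ satisfies $f^{t_1+\dots+t_i}(x)\in J_i$ for all $i$.
\end{itemize}

\subsection{Li-Yorke chaos and solenoidal sets}

The map $f$ is \emph{Li-Yorke chaotic} if there is an uncountable set in which all distinct points $x,y$ satisfy
$$
 \liminf_{n}|f^n(x)-f^n(y)|=0<\limsup_{n}|f^n(x)-f^n(y)| .
$$
A closed interval $P$ is \emph{$p$-periodic} if $P,f(P),\dots,f^{p-1}(P)$ are pairwise disjoint and $f^p(P)=P$. Two distinct points are \emph{non-separable} if they do not lie in disjoint periodic intervals. The set of limit points of the trajectory of $x$ is denoted by $\omega_f(x)$. It satisfies $f(\omega_f(x))=\omega_f(x)$.

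The first lemma is due to Sm\'ital \cite{Sm}; see also \cite[Theorem~5.21 and Proposition~5.24]{Ru}.

\begin{lemma}\label{L:smital}
Let $f$ be Li-Yorke chaotic and have zero entropy. Then some infinite set $\omega_f(x)$ contains two non-separable points. Moreover, there are closed intervals $P_1\supseteq P_2\supseteq\cdots$ such that $P_m$ is $2^m$-periodic and $\omega_f(x)\subseteq\bigcup_if^i(P_m)$ for every $m$.
\end{lemma}

\begin{lemma}\label{L:li}
If $f$ is not Li-Yorke chaotic, then $s_n(f,\eps)$ is bounded by a polynomial in $n$ for every $\eps>0$.
\end{lemma}

\begin{proof}
By \cite{FS}, $f$ has zero topological sequence entropy along every sequence. For such interval maps, Li \cite[Section~6]{Li} proved the following. For every finite open cover $\mathcal U$ there is a polynomial $p$ such that every cover $f^{-t_1}\mathcal U\vee\dots\vee f^{-t_n}\mathcal U$ has a subcover with at most $p(n)$ elements. Apply this with $t_i=i-1$ to a cover by sets of diameter at most $\eps$.
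\end{proof}

\section{Itineraries and separated sets}\label{S:count}

The following lemma is a finite time version of the argument in Misiurewicz's horseshoe theorem \cite{M79}. What matters for us is its explicit dependence on the size of the partition.

Let $g:I\to I$ be continuous, and let $\mathcal A$ be a family of $N$ non-degenerate closed intervals with disjoint interiors and union $I$. A word $A_0A_1\dots A_q$ over $\mathcal A$ is an \emph{itinerary} if some $x$ satisfies $g^t(x)\in A_t$ for $0\le t\le q$.

\begin{lemma}\label{L:count}
The number of itineraries $A_0\dots A_q$ is at most
$$
 \bigl(N(q+2)^2\bigr)^N\cdot\max\{2,e^{h(g)}\}^q .
$$
\end{lemma}

\begin{proof}
Given an itinerary, put $T_0=A_0$ and $T_t=g(T_{t-1})\cap A_t$. Then $T_t$ is the image under $g^t$ of the set of points that follow $A_0\dots A_t$. It is a nonempty, possibly degenerate, compact interval. Call the time $t$ \emph{full} if $T_t=A_t$. We make two observations.

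First, given $A_0\dots A_{t-1}$, there are at most two letters $A_t$ for which $t$ is not full. Indeed, the interval $g(T_{t-1})$ contains every element of $\mathcal A$ that it meets, except possibly the first and the last.

Second, fix $s<t$ and $A\in\mathcal A$. Consider the subwords $A_s\dots A_t$ of itineraries in which $s$ and $t$ are full and $A_s=A_t=A$. We claim that there are at most $e^{(t-s)h(g)}$ of them. Put $J_t=A$. Since $T_{i+1}\subseteq g(T_i)$, we can choose successively, for $i=t-1,\dots,s$, a closed interval $J_i\subseteq T_i$ which $g$ maps onto $J_{i+1}$, with the interior going onto the interior. To do so, take a shortest subinterval of $T_i$ whose endpoints are mapped to the two endpoints of $J_{i+1}$. Then $J_s\subseteq A$ and $g^{t-s}(J_s)=A$, and $g^{i-s}$ maps the interior of $J_s$ into the interior of $A_i$. So different subwords give intervals $J_s$ with disjoint interiors, and their number is at most $\exp h(g^{t-s})$.

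Now we decompose an itinerary. Put $s_1=0$. Given a full time $s_j$, let $t_j\ge s_j$ be the last full time with $A_{t_j}=A_{s_j}$. Let $s_{j+1}$ be the first full time after $t_j$, if there is one. The letters $A_{s_j}$ are distinct, so this procedure stops after at most $N$ steps. Hence there are at most $(N(q+1)^2+1)^N\le(N(q+2)^2)^N$ possible lists of triples $(s_j,t_j,A_{s_j})$.

Fix such a list and choose the remaining letters from left to right. The letters at the times in $(s_j,t_j]$ can be chosen in at most $e^{(t_j-s_j)h(g)}$ ways. Every time outside the segments $[s_j,t_j]$ is not full, and so it allows at most two choices. The bound follows.
\end{proof}

\begin{proposition}\label{P:upper}
Let $f:I\to I$ be continuous, $\eps>0$ and $k\ge1$. Suppose that $I$ is divided into $N$ closed intervals $A$ such that $\diam f^i(A)\le\eps$ for $0\le i<k$. Then, for every $n\ge1$,
$$
 \log s_n(f,\eps)\le n\max\Bigl\{h(f),\frac{\log2}{k}\Bigr\}+N\log\bigl(N(n+1)^2\bigr).
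$$
\end{proposition}

\begin{proof}
Put $g=f^k$ and $q=\lceil n/k\rceil-1$. Two points with a common $g$-itinerary $A_0\dots A_q$ stay $\eps$-close under $f$ at all times $i<n$. So $s_n(f,\eps)$ is at most the number of itineraries. Apply Lemma~\ref{L:count}, using $h(g)=kh(f)$, $q<n/k$ and $q+2\le n+1$.
\end{proof}

\begin{remark}[A finite time test for positive entropy]
Let $f$ be $L$-Lipschitz, $L>1$, and let $0<\lambda\le1$. Take $k=\lfloor2\log2/\lambda\rfloor+1$ and $N=\lceil|I|L^k/\eps\rceil$ in Proposition~\ref{P:upper}. We obtain $C=C(L,\eps,|I|)$ with the following property: if $s_n(f,\eps)\ge e^{\lambda n}$ for a single $n\ge e^{C/\lambda}$, then $h(f)\ge\lambda/2$. By Theorem~\ref{T:sharp}, the exponential dependence on $1/\lambda$ is necessary. A criterion of this kind for area-preserving surface diffeomorphisms, with a tower bound on $n$, was proved in \cite{FZ}.
\end{remark}

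\section{Proofs of Theorems~\ref{T:classes} and \ref{T:gap}}\label{S:proofs}

It remains to bound $s_n$ from below for chaotic maps of zero entropy. We combine two techniques. One is the use of a non-separable pair to distinguish, at a fixed scale, orbits that are out of phase; it was applied to correlation sums in \cite{Sp}. The other is the counting of waiting times, as in the one-way horseshoes of \cite{RRS}.

\subsection{Non-separable points}

In this subsection $f$ is Li-Yorke chaotic and has zero entropy. Take $\Lambda=\omega_f(x)$, non-separable points $y<z$ of $\Lambda$, and intervals $P_m$ as in Lemma~\ref{L:smital}. Put $x_j=f^j(x)$ and $\delta=(z-y)/2$.

We call the sets $f^i(P_m)$ the \emph{intervals of level $m$}. The points $y,z$ lie in the same interval of each level, so after renumbering we may assume that $y,z\in P_m$ for all $m$. Since $\Lambda$ is infinite, it meets the interior of an interval of level $m$. Hence the trajectory of $x$ enters the union of these intervals, and from then on visits them cyclically.

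Put $\Lambda_m^i=\Lambda\cap f^i(P_m)$. From $f(\Lambda)=\Lambda$ we get $f(\Lambda_m^i)=\Lambda_m^{i+1}$, so all these sets are infinite. The set $\Lambda_m^0$ is the union of $\Lambda_{m+1}^0$ and $\Lambda_{m+1}^{2^m}$. These two parts lie in disjoint intervals and are interchanged by $f^{2^m}$. Let $G_m\subseteq P_m$ be the closed interval joining their nearest points. Then
\begin{equation}\label{E:self}
 f^{2^m}(G_m)\supseteq G_m .
\end{equation}
As $y,z\in\Lambda_{m+1}^0$, the interval $G_m$ lies either to the right of $z$ or to the left of $y$, possibly touching this point.

\begin{lemma}\label{L:cross}
For every $m$ there are a compact interval $B$ and positive integers $t,t',m'$ such that $2^m$ divides $t$ and
$$
 \dist(B,G_m)>\delta,\qquad f^t(G_m)\supseteq B,\qquad f^{t'}(B)\supseteq G_{m'} .
$$
\end{lemma}

\begin{proof}
By symmetry we may assume that $G_m$ lies to the right of $z$. Its left endpoint is $e=\max\Lambda_{m+1}^0$. The set $\Lambda_{m+1}^0$ splits into a left and a right part, which are interchanged by $f^{2^{m+1}}$. The point $e$ is in the right part, so $f^{2^{m+1}}(e)$ is in the left one. By \eqref{E:self}, the interval $f^{2^{m+1}}(G_m)$ contains both these points, and hence the whole right part. This part is infinite, so the interval has a point of $\Lambda$ in its interior. Therefore it contains some $x_a$.

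We have $x_a\in P_m$. For $j\ge a$, the point $x_j$ lies in $P_m$ only if $j=a+k2^m$ for some $k\ge0$, and then $x_j\in f^{(k+2)2^m}(G_m)$. By \eqref{E:self}, these intervals increase with $k$.

The trajectory of $x$ accumulates at $y$, and its points with $j\ge a$ that are close to $y$ lie in $P_m$. So there are three distinct indices $j_1,j_2,j_3\ge a$ with $x_{j_i}\in P_m$ and $|x_{j_i}-y|<\delta$. Let $B$ be the convex hull of these three points. Then $\dist(B,G_m)>\delta$, and $B\subseteq f^t(G_m)$ for some positive multiple $t$ of $2^m$.

Choose $m'$ such that $j_1,j_2,j_3$ are distinct modulo $2^{m'}$. For large $u$, the points $x_{j_i+u}$ lie in three different intervals of level $m'$. Thus $f^u(B)$ contains the middle one of these intervals, and a later image of $B$ contains $P_{m'}\supseteq G_{m'}$.
\end{proof}

\begin{proposition}\label{P:lower}
$\log s_n(f,\delta)/\log n\to\infty$ as $n\to\infty$.
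\end{proposition}

\begin{proof}
Fix $d\ge1$. Starting from $m_1=1$, apply Lemma~\ref{L:cross} to $m_i$ to obtain $B_i$, $t_i$, $t_i'$ and $m_{i+1}$, for $i=1,\dots,d$. Let $p=t_1t_2\cdots t_d$.

For $K\ge1$ and $\mathbf k=(k_1,\dots,k_d)\in\{0,\dots,K-1\}^d$, put
$$
 \tau_1=0,\qquad\tau_{i+1}=\tau_i+k_ip+t_i+t_i' .
$$
By \eqref{E:self} and Lemma~\ref{L:cross}, there is a point $w_{\mathbf k}$ whose trajectory, for every $i$, lies
\begin{itemize}
\item in $G_{m_i}$ at the times $\tau_i+j$, where $0\le j\le k_ip$ and $2^{m_i}$ divides $j$;
\item in $B_i$ at the time $\tau_i+k_ip+t_i$.
\end{itemize}
Suppose that $\mathbf k$ and $\mathbf k'$ first differ at the index $i$, with $k_i<k_i'$. Then they have the same $\tau_i$, and $k_ip+t_i$ is a multiple of $2^{m_i}$ not exceeding $k_i'p$. At the time $\tau_i+k_ip+t_i$, the trajectory of $w_{\mathbf k}$ is in $B_i$ and that of $w_{\mathbf k'}$ is in $G_{m_i}$. Their distance is thus greater than $\delta$.

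It follows that $s_n(f,\delta)\ge K^d$ whenever $n\ge dpK+\sum_i(t_i+t_i')$. Hence $\liminf_n\log s_n(f,\delta)/\log n\ge d$, and $d$ was arbitrary.
\end{proof}

\subsection{Proofs of Theorems~\ref{T:classes} and \ref{T:gap}}

\begin{proof}[Proof of Theorem~\ref{T:classes}]
The implication from left to right in (1) is Lemma~\ref{L:li}. In (2) it follows from Proposition~\ref{P:lower}, since $s_n(f,\eps)$ is non-increasing in $\eps$. Each of the two growth conditions implies $h(f)=0$, and they exclude each other. This gives both converse implications.

To prove (3), fix $k\ge\log2/h(f)$. By uniform continuity, $I$ has a partition as in Proposition~\ref{P:upper}. Therefore $s_n(f,\eps)\le(N(n+1)^2)^Ne^{nh(f)}$, with $N$ independent of $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:gap}]
For large $n$ put
$$
 k=\Bigl\lfloor\frac{\log n-3\log\log n}{\log L}\Bigr\rfloor,
 \qquad
 N=\Bigl\lceil\frac{|I|L^k}{\eps}\Bigr\rceil=O\Bigl(\frac{n}{\log^3n}\Bigr).
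$$
Proposition~\ref{P:upper} applies to the partition of $I$ into $N$ equal intervals, and it gives
$$
 \log s_n(f,\eps)\le\frac{n\log2}{k}+O\Bigl(\frac{n}{\log^2n}\Bigr)
 =\bigl(\log2\cdot\log L+o(1)\bigr)\frac{n}{\log n}.\qedhere
$$
\end{proof}

\section{Proofs of Theorems~\ref{T:real} and \ref{T:sharp}}\label{S:construction}

Our maps belong to the family of period doubling constructions that goes back to Delahaye \cite{Del}, Sm\'ital \cite{Sm}, and Misiurewicz and Sm\'ital \cite{MS}. Their periodic intervals $K_m$ shrink to $[-1,1]$. Under the return map to $K_m$, an orbit can spiral inwards for $\ell_m$ steps, choosing freely at each step on which side of $[-1,1]$ to land. Spirals of this kind, around a fixed point, were used in \cite{M03} to produce many ordinal patterns.

\subsection{The construction}

Fix integers $\ell_m\ge1$ and real numbers $\sigma_m$ such that
\begin{equation}\label{E:sigma}
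 \sigma_m\ge2^{m+6}(\ell_m+1)\qquad(m\ge0).
\end{equation}
Put $K_m=[-1-2^{-m},1+2^{-m}]$, $I=K_0$ and $\eta_m=(\sigma_0\cdots\sigma_{m-1})^{-1}$, with $\eta_0=1$.

For a fixed $m$ we write $\ell=\ell_m$, $\sigma=\sigma_m$ and
$$
 u=\frac{2^{-m-1}}{\ell+1},\qquad p_j=1+2^{-m-1}+ju,\qquad U_j=[-p_j,p_j]\qquad(0\le j\le\ell+1).
$$
Thus $U_0=K_{m+1}$, $U_{\ell+1}=K_m$ and $\sigma\ge32/u$. For $1\le j\le\ell+1$, the intervals $[p_{j-1},p_j]$ and $[-p_j,-p_{j-1}]$ are called the right and the left \emph{cell of rank $j$}. Define
$$
 T_m(x)=p_0+\frac{5u}{8}-\frac{x}{\sigma},\qquad S_m=T_m(K_{m+1}).
$$
Since $2/\sigma\le u/16$, we have
\begin{equation}\label{E:T}
 T_m([-2,2])\subseteq\bigl[p_0+\tfrac{9u}{16},\,p_0+\tfrac{11u}{16}\bigr].
\end{equation}
In particular, $S_m$ lies in the right cell of rank $1$.

\begin{lemma}\label{L:block}
For every $v\in S_m$ there is a $C^\infty$ function $R:\mathbb R\to K_m$ such that
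\begin{enumerate}
\item[(a)] $R-v$ is supported in the interior of $K_m\setminus K_{m+1}$, and $R=v$ on the left cell of rank $1$;
\item[(b)] on the right cell of rank $1$, $R$ is non-increasing with values in $U_1$, and $R=T_m^{-1}$ on $S_m$;
\item[(c)] for $j\ge2$, $R$ maps each cell of rank $j$ onto $U_{j-1}$;
\item[(d)] $|R'|\le\sigma$ and $|R^{(r)}|\le C_r\sigma^{2r}$ for $r\ge1$, where $C_r$ depends only on $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q=p_0+u/4$. We first define a continuous piecewise affine function $\rho$. Let $\rho=v$ outside $K_m$ and on $[-p_1,q]$. On the rest of the right cell of rank $1$, let $\rho$ decrease affinely from $v$ to $q$ on $[q,T_m(q)]$, be equal to $T_m^{-1}$ on $[T_m(q),T_m(-q)]$, and be equal to $-q$ on $[T_m(-q),p_1]$. By \eqref{E:T}, the slope on the first of these pieces is at most $7/5$ in absolute value.

Divide each cell of rank $j\ge2$ into seven equal parts, numbered from the end nearer to $0$. On parts $1,3,5,7$ let $\rho$ be constant, with values $v,-p_{j-1},p_{j-1},v$ respectively. There is one exception: on part $1$ of the right cell of rank $2$ the value is $-q$. On the other parts let $\rho$ be affine. The slopes there are at most $28/u$ in absolute value, so $\rho$ is $\sigma$-Lipschitz.

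Let $R$ be the convolution of $\rho$ with a fixed even $C^\infty$ probability density, rescaled to have support $[-\theta,\theta]$, where $\theta=u/(8\sigma)$. Note that $\theta<u/14$ and that $\rho$ is constant within distance $u/7$ of every point $\pm p_j$. Also, $\rho$ is affine within distance $u/(4\sigma)>\theta$ of $S_m$. This gives (a), (b) and (c); the values $\pm p_{j-1}$ are attained at the midpoints of parts $3$ and $5$. Finally, $|R'|\le\sigma$ and $|R^{(r)}|\le C_r\sigma\theta^{1-r}$. Since $\theta\ge4/\sigma^2$, (d) follows.
\end{proof}

Define affine maps by $\Phi_0=\mathrm{id}$ and $\Phi_{m+1}=\Phi_m\circ T_m$, so that $|\Phi_m'|=\eta_m$. The intervals $V_m=\Phi_m(K_m)$ are nested, because $V_{m+1}=\Phi_m(S_m)$. They shrink to a point $v_*$, and $v_m=\Phi_m^{-1}(v_*)$ belongs to $S_m$. Let $R_m$ be given by Lemma~\ref{L:block} for $v=v_m$. Define $f:I\to I$ by
$$
 f=\Phi_m\circ R_m\quad\text{on }K_m\setminus K_{m+1}\quad(m\ge0),
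 \qquad f=v_*\quad\text{on }[-1,1].
$$

\begin{lemma}\label{L:smooth}
The map $f$ is continuous. It is $L$-Lipschitz if $\eta_m\sigma_m\le L$ for all $m$. It is $C^1$ if $\eta_m\sigma_m\to0$, and $C^\infty$ if $\eta_m\sigma_m^r\to0$ for every $r$.
\end{lemma}

\begin{proof}
By (a), $f-v_*$ is the sum of the $C^\infty$ functions $\Phi_m\circ R_m-v_*$, which have disjoint supports. The $m$-th function is bounded by $4\eta_m$, its derivative by $\eta_m\sigma_m$, and its $r$-th derivative by $C_r\eta_m\sigma_m^{2r}$. Since the supports are disjoint, the series converges in every $C^r$ norm in which its terms tend to zero. Moreover, the derivatives of its partial sums are bounded by $\sup_m\eta_m\sigma_m$.
\end{proof}

Since $f(K_m)\subseteq V_m$, the map $g_m=\Phi_m^{-1}\circ f|_{K_m}$ sends $K_m$ into itself. It coincides with $R_m$ on all cells. On $K_{m+1}$ it equals $T_m\circ g_{m+1}$, and so takes values in $S_m$, where $g_m=T_m^{-1}$. Thus
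\begin{equation}\label{E:renorm}
 g_m^{2j}=g_{m+1}^j\quad\text{and}\quad g_m^{2j+1}=T_m\circ g_{m+1}^{j+1}
 \qquad\text{on }K_{m+1}\quad(j\ge0).
\end{equation}
As $g_0=f$, induction gives $g_m=f^{2^m}|_{K_m}$.

\subsection{Orbit growth of the constructed maps}

\begin{proposition}\label{P:growth}
For every $0<\eps\le2$ there is $C$ such that, for all $n\ge2$,
$$
 \log2\cdot\max_{m\ge0}\min\{\ell_m,2^{-m}n\}
 \le\log s_n(f,\eps)
 \le C\sum_{m\ge0}\min\{\ell_m,2^{-m}n\}+C\log^2n .
$$
In particular, $h(f)=0$.
\end{proposition}

\begin{proof}
We begin with the lower bound. Fix $m$ and put $k=\min\{\ell_m,\lceil2^{-m}n\rceil\}$. By (c), for every sequence of $k$ sides (left or right) there is a point $x$ such that, for $0\le i<k$, $g_m^i(x)$ lies in the cell of rank $\ell_m+1-i$ on the prescribed side. Cells on opposite sides are more than $2$ apart, and $(k-1)2^m<n$. Hence $s_n(f,\eps)\ge2^k$.

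For the upper bound, partition $I$ into $b=\lceil4/\eps\rceil$ disjoint intervals of length at most $\eps$, which we call \emph{bins}. Let $c_m(n)$ be the least number of sets $E$ that cover $K_m$ and satisfy $\diam g_m^i(E)\le\eps$ for $0\le i\le n$. Then $s_n(f,\eps)\le c_0(n)$ and $c_m(1)\le b^2$. We claim that
\begin{equation}\label{E:rec}
 c_m(n)\le(n+2)^2\,b^{\min\{\ell_m,n+1\}+3}\,c_{m+1}(\lceil n/2\rceil).
\end{equation}

For $x\in K_m$, let $t\le n$ be the first time with $g_m^t(x)\in K_{m+1}$. If there is no such time, put $t=n+1$. There are $n+2$ possible values of $t$. We fix one of them and count the sequences of bins visited at the times $i<t$.

By (a)--(c) and $g_m(K_{m+1})\subseteq S_m$, we have $g_m(U_1)\subseteq U_1$ and $g_m(U_j)\subseteq U_{j-1}$ for $j\ge2$. So for $\ell_m\le i<t$ the point $g_m^i(x)$ lies in a cell of rank $1$. The left cell of rank $1$ is mapped to $v_m\in S_m$, and then into $K_{m+1}$. Therefore $g_m^i(x)$ lies in the right cell of rank $1$ for $\ell_m\le i\le t-3$.

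On this cell $g_m$ is monotone. Hence, for $i$ in this range, $g_m^i(x)$ is a monotone function of $g_m^{\ell_m}(x)$. As $g_m^{\ell_m}(x)$ increases, the bin of $g_m^i(x)$ changes at most $b-1$ times. So there are at most $b(n+1)$ sequences of bins for this range of times. At most $\min\{\ell_m,n+1\}+2$ times $i<t$ remain, and each of them allows at most $b$ choices.

Now group the points $x$ according to $t$, to the sequence of bins before time $t$, and, if $t\le n$, to the member of an optimal cover for $c_{m+1}(\lceil n/2\rceil)$ which contains $g_m^t(x)$. By \eqref{E:renorm}, and since $T_m$ is a contraction, two points of one group stay $\eps$-close up to time $n$. This proves \eqref{E:rec}.

Put $n_m=\lceil2^{-m}n\rceil$ and $M=\lceil\log_2n\rceil$. Then $n_{m+1}=\lceil n_m/2\rceil$ and $n_M=1$, while $n_m+1\le3\cdot2^{-m}n$ for $m<M$. Applying \eqref{E:rec} to $c_m(n_m)$ for $m=0,\dots,M-1$ gives the upper bound. Finally, $\sum_m\min\{\ell_m/n,2^{-m}\}\to0$ as $n\to\infty$ by dominated convergence. Hence $h(f)=0$.
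\end{proof}

Observe that the bounds in Proposition~\ref{P:growth} do not involve the numbers $\sigma_m$. We can therefore use $\ell_m$ to prescribe the growth, and then $\sigma_m$ to obtain smoothness.

\subsection{Proofs of Theorems~\ref{T:real} and \ref{T:sharp}}

\begin{proof}[Proof of Theorem~\ref{T:real}]
We may assume that $\varphi(1)=1$. Choose $1=t_0<t_1<\cdots$ with $\varphi(t_m)=2^{-m}t_m$. Since $\varphi$ is increasing, $t_{m+1}\ge2t_m$, and hence $\varphi(t_{m+1})\ge2^a\varphi(t_m)$. Put $\ell_m=\lceil\varphi(t_m)\rceil\le2\varphi(t_m)$. Then \eqref{E:sigma} holds whenever
\begin{equation}\label{E:256}
 \sigma_m\ge256\,t_m .
\end{equation}

If $t_m\le n<t_{m+1}$, then
$$
 2^{-m-1}n\le\varphi(n)\le2^{-m}n\qquad\text{and}\qquad\varphi(t_m)\le\varphi(n)\le\ell_{m+1}.
$$
Consequently $\min\{\ell_{m+1},2^{-m-1}n\}\ge\varphi(n)/2$, and
$$
 \sum_{j\ge0}\min\{\ell_j,2^{-j}n\}\le\sum_{j\le m}2\varphi(t_j)+2^{-m}n
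 \le\Bigl(\frac{2}{1-2^{-a}}+2\Bigr)\varphi(n).
$$
Moreover, $\log^2n=O(\varphi(n))$, because $\varphi(n)\ge n^a$. By Proposition~\ref{P:growth}, $f$ realizes $\varphi$ for every choice of $\sigma_m$ satisfying \eqref{E:256}. This proves (1).

A Lipschitz map realizing $\varphi$ has zero entropy, so $\varphi(t)=O(t/\log t)$ by Theorem~\ref{T:gap}. Conversely, this condition and the definition of $t_m$ give $\log t_m=O(2^m)$. Choose $D>1$ with $D^{2^m}\ge256\,t_m$ for all $m$, and put $\sigma_m=2^mD^{2^m}$. Then
$$
 \eta_m\sigma_m=D\cdot2^{\,m-m(m-1)/2}\to0 ,
$$
so $f$ is $C^1$ by Lemma~\ref{L:smooth}. This proves (2).

Under the assumption of (3) we have $(\log t_m)^r=O(2^m)$ for every $r$. So the positive sequence $\log\log(256\,t_m)$ is $o(m)$. Its least concave majorant $\psi(m)$ is also $o(m)$, and hence the increments $\psi(m+1)-\psi(m)$ decrease to $0$. Put $\lambda_m=e^{\psi(m)}$ and $\sigma_m=e^{\lambda_m}$; then \eqref{E:256} holds. Since $\lambda_{m-1}/\lambda_m\to1$, we have $\lambda_m=o(\lambda_0+\dots+\lambda_{m-1})$. Thus
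$$
 \eta_m\sigma_m^r=\exp(r\lambda_m-\lambda_0-\dots-\lambda_{m-1})\to0\qquad\text{for every }r,
$$
and $f$ is $C^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp}]
In view of Theorem~\ref{T:gap}, only the lower bound has to be proved. Assume first that $L\ge128$, and put
$$
 \sigma_m=L^{2^m},\qquad\ell_m=\lfloor2^{-m-6}L^{2^m}\rfloor-1\ge1 .
$$
Then \eqref{E:sigma} holds and $\eta_m\sigma_m=L$. So $f$ is $L$-Lipschitz and has zero entropy. For $n=2^m\ell_m$ we have $\log n=2^m\log L+O(1)$, and Proposition~\ref{P:growth} gives
$$
 \frac{\log n}{n}\log s_n(f,\eps)\ge2^{-m}\log n\cdot\log2\longrightarrow\log2\cdot\log L
 \qquad(m\to\infty).
$$

To cover all $L>1$, it suffices to show that an example $g:[0,1]\to[0,1]$ for $L^2$ yields one for $L$. Let $c$ be large, and put $T(x)=c-x/L$ and $S=T([0,1])$. Define $f:[0,c]\to[0,c]$ to be $T\circ g$ on $[0,1]$, $T^{-1}$ on $S$, and affine on $[1,c-1/L]$. The slope on the last interval is negative, and its absolute value is at most $(c-1)/(c-1-1/L)$. This is at most $L$ for large $c$, so $f$ is $L$-Lipschitz.

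The map $f$ interchanges $[0,1]$ and $S$, and $f^2=g$ on $[0,1]$. A periodic orbit of $f$ either lies in $[0,1]\cup S$, and then its period is twice a period of $g$, or lies in the interval between them, and then its period is $1$ or $2$. Hence $h(f)=0$. Finally, $s_{2n}(f,\eps)\ge s_n(g,\eps)$. So for small $\eps$ the left-hand side of \eqref{E:gap} is at least $\frac12\log2\cdot\log L^2=\log2\cdot\log L$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALM} L.~Alsed\`a, J.~Llibre and M.~Misiurewicz, \emph{Combinatorial dynamics and entropy in dimension one}, 2nd ed., World Scientific, 2000.

\bibitem{dC} M.~de Carvalho, Entropy dimension of dynamical systems, \emph{Portugal. Math.} 54 (1997), 19--40.

\bibitem{Cas} J.~Cassaigne, Constructing infinite words of intermediate complexity, in \emph{Developments in Language Theory}, Lecture Notes in Comput. Sci. 2450, Springer, 2003, 173--184.

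\bibitem{CL} H.~Corr\^ea and G.~Lacerda, Minimal dynamics with polynomial and intermediate complexity, arXiv:2611.13420.

\bibitem{CP} J.~Correa and E.~R.~Pujals, Orders of growth and generalized entropy, \emph{J. Inst. Math. Jussieu} 22 (2023), 1581--1613.

\bibitem{Del} J.-P.~Delahaye, Fonctions admettant des cycles d'ordre n'importe quelle puissance de 2 et aucun autre cycle, \emph{C. R. Acad. Sci. Paris S\'er. A-B} 291 (1980), 323--325.

\bibitem{FZ} B.~Fayad and Z.~Zhang, An effective version of Katok's horseshoe theorem for conservative $C^2$ surface diffeomorphisms, \emph{J. Mod. Dyn.} 11 (2017), 425--445.

\bibitem{FS} N.~Franzov\'a and J.~Sm\'ital, Positive sequence topological entropy characterizes chaotic maps, \emph{Proc. Amer. Math. Soc.} 112 (1991), 1083--1086.

\bibitem{KKW} A.~Kanigowski, A.~Katok and D.~Wei, Survey on entropy-type invariants of sub-exponential growth in dynamical systems, arXiv:2004.04655.

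\bibitem{KT} A.~Katok and J.-P.~Thouvenot, Slow entropy type invariants and smooth realization of commuting measure-preserving transformations, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 33 (1997), 323--338.

\bibitem{Li} J.~Li, Chaos and entropy for interval maps, \emph{J. Dynam. Differential Equations} 23 (2011), 333--352.

\bibitem{Mar} J.-P.~Marco, Polynomial entropies and integrable Hamiltonian systems, \emph{Regul. Chaotic Dyn.} 18 (2013), 623--655.

\bibitem{M79} M.~Misiurewicz, Horseshoes for mappings of the interval, \emph{Bull. Acad. Polon. Sci. S\'er. Sci. Math.} 27 (1979), 167--169.

\bibitem{M03} M.~Misiurewicz, Permutations and topological entropy for interval maps, \emph{Nonlinearity} 16 (2003), 971--976.

\bibitem{MS} M.~Misiurewicz and J.~Sm\'ital, Smooth chaotic maps with zero topological entropy, \emph{Ergodic Theory Dynam. Systems} 8 (1988), 421--424.

\bibitem{RRS} S.~Roth, Z.~Roth and \v L.~Snoha, Rigidity and flexibility of polynomial entropy, \emph{Adv. Math.} 443 (2024); arXiv:2107.13695.

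\bibitem{Ru} S.~Ruette, \emph{Chaos on the interval}, University Lecture Series 67, Amer. Math. Soc., 2017.

\bibitem{Sm} J.~Sm\'ital, Chaotic functions with zero topological entropy, \emph{Trans. Amer. Math. Soc.} 297 (1986), 269--282.

\bibitem{Sp} V.~\v Spitalsk\'y, Recurrence determinism and Li-Yorke chaos for interval maps, arXiv preprint, 2017.

\end{thebibliography}

\end{document}
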